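\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\FF}{FF}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title{SLE and the free field: Pathwise uniqueness from two moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dub\'edat showed that, for every $\kappa>0$, chordal $\SLE_\kappa$ is the unique solution of a stochastic equation driven by the Gaussian free field, and in particular is a function of the field. We give a short proof of this theorem, which is the same for all $\kappa$. It uses neither duality nor reversibility, and does not require that $\SLE$ be generated by a curve. The main step compares the first two coefficients at infinity of the conditional mean of the field, given the union of two solutions.
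\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A chordal Schramm-Loewner Evolution (\cite{Sch}) and a Gaussian free field can be coupled so that removing an initial piece of the $\SLE$ leaves a free field with explicit boundary conditions. For $\kappa=4$, the path is the level line of Schramm and Sheffield (\cite{SS}). For other values of $\kappa$ the boundary conditions contain a winding term, and the path is a flow line or a counterflow line (\cite{She,MS}). The coupling is constructed by sampling the path first, and the construction does not tell whether the path can be read off from the field.

Dub\'edat (\cite{Dub}) expressed the coupling as an equation
$$\E(\phi_{|D_t}|{\mc F}^{\FF}_{\partial D_t})=h_t\qquad\forall t\geq 0,$$
in which the field $\phi$ is given, the unknown is a Loewner chain $(K_t)$ with complement $D_t$, and $h_t$ is an explicit harmonic function of the chain. He proved that for all $\kappa>0$ there is a strong solution, that it is pathwise unique, and that its law is that of $\SLE_\kappa$ (\cite{Dub}, Theorems 7.3 and 7.7).

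The difficult part is pathwise uniqueness. In \cite{Dub}, identities of partition functions and $\SLE$ duality are used to recover the chain from auxiliary $\SLE_{16/\kappa}$ paths. There are four cases ($\kappa<4$, $\kappa=4$, $4<\kappa<8$, $\kappa\geq 8$). The last two require an infinite tree of dual paths and the continuity of the trace (\cite{RS,LSW}). Miller and Sheffield (\cite{MS}, Theorem 1.2) extended the result to $\SLE_\kappa(\underline\rho)$ processes which interact with the boundary; their proof also rests on the interaction of paths with dual parameters. Short proofs are available for $\kappa=4$, where there is no winding (\cite{SS}, and \cite{WP}, Chapter 5). We know of no earlier proof for general $\kappa$ that avoids dual paths.

Here we prove Dub\'edat's theorem by comparing two solutions directly. Condition the field on the union of two initial pieces, subtract the winding term from the conditional mean, and map the unbounded complementary component to the half-plane. In a suitable normalization, the result is a harmonic function with boundary values $\pi q(x)$, where $0\leq q\leq 1$. Consider
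$$m_1=\int_\R(q(x)-\ind_{x<0})\,dx,\qquad m_2=\int_\R 2x\,(q(x)-\ind_{x<0})\,dx.$$
One always has $m_2\geq m_1^2$, with equality only if $q$ is the step function $\ind_{x<m_1}$. On the other hand, the mean and the variance of two Gaussian variables give $\E(m_2)=\E(m_1^2)$. So $q$ has a single jump. Informally, a fork would produce three jumps, one at each tip and one at the branch point, and is therefore excluded. To turn this into a proof without looking at tips, we apply Green's formula in the plane of the two time parameters. The bound $0\leq q\leq 1$ is the only point that requires an estimate. It is obtained in the sense of harmonic measure, so that we never need to know how the two chains intersect.

Several ingredients come from earlier work. The existence argument, based on a martingale found by Sheffield, is that of \cite{SS,Dub,She,IK}, and is included for completeness. Lemma \ref{Markov} belongs to the theory of stopping sets and local sets (\cite{Roz,SS}). Boundary values on a union of local sets are described in \cite{SS} away from the points where the sets meet or separate; such points are handled in \cite{MS} for flow lines and in \cite{ASW} for thin sets of bounded type. The closest antecedent of our moment argument is Lemma 9 of \cite{ASW}, where an inclusion between local sets is deduced from a second moment identity. Expanding a martingale at infinity to identify a driving process is a standard device (see \cite{LSW,BB}), and the inequality $m_2\geq m_1^2$ is the first case of Markov's moment problem (\cite{KN}). Averages of winding angles against harmonic measure appear in the study of twist points (\cite{ACDP,ON}). Finally, taking the union of two solutions is analogous to taking the maximum of two solutions of a one-dimensional SDE, and the passage to strong solutions is the argument of Yamada and Watanabe (see \cite{RY}, Chapter IX, for both).

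Apart from It\^o calculus, the proof uses the Markov property of the field for deterministic sets and textbook facts on conformal maps, which are recalled where they are needed. No result of \cite{Dub} is used. The partition function and duality identities established there, and the extensions in \cite{MS}, are not our subject.

Section 1 contains two deterministic lemmas on hulls. Section 2 deals with the field outside a stopping hull, and contains the bound on $q$ and the moment argument. In Section 3 we define the stochastic equation and prove existence and uniqueness in law (Theorem \ref{weak}), then pathwise uniqueness and existence of a strong solution (Theorem \ref{strong}).

\section{Hulls, harmonic measure}

\subsection{Expansions at infinity}

By a {\em hull} we mean a compact set $A\subset\overline\H$ containing $0$ such that $A\cup\R$ is connected. The union of two hulls is a hull. The unbounded component $D_A$ of $\H\setminus A$ is simply connected. Let $g_A:D_A\to\H$ be the conformal map with expansion
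$$g_A(z)=z+\frac{2c_1(A)}{z}+\frac{2c_2(A)}{z^2}+O(z^{-3}),$$
so that $2c_1(A)$ is the half-plane capacity. We use the branch of $\log g_A'$ that vanishes at infinity. The Green function and the conformal radius of $D_A$ are
$$G_A(z,w)=\log\left|\frac{g_A(z)-\overline{g_A(w)}}{g_A(z)-g_A(w)}\right|,\qquad r_A(z)=\frac{2\Im g_A(z)}{|g_A'(z)|}.$$
We write $G$ for the Green function of $\H$, and $G_A(f,f')$ for the bilinear form with kernel $G_A$.

Suppose that $A\subset R\overline\D$. By reflection, $g_A$ extends to a univalent function on $\{|z|>R\}$, whose image contains $\{|w|>2R\}$. For $|z|,|w|>R$ there is a convergent expansion with real coefficients
$$\log\frac{g_A(z)-g_A(w)}{z-w}=-\frac{2c_1}{zw}-\frac{2c_2}{zw^2}-\frac{2c_2}{z^2w}-\cdots$$
Subtract the same expansion at $(z,\overline w)$ and take real parts. With $e_k(z)=-\frac1k\Im(z^{-k})$, this gives
\begin{equation}\label{Gexp}
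(G-G_A)(z,w)=\sum_{j,k\geq 1}\gamma_{jk}\,e_j(z)e_k(w),\qquad\gamma_{11}=4c_1(A),\quad\gamma_{12}=8c_2(A).
\end{equation}

\begin{Lem}\label{Lip}
Let $A\subset A'$ and $B$ be hulls contained in $R\overline\D$, and let $\delta=c_1(A')-c_1(A)$. Then
$$|c_2(A')-c_2(A)|\leq 2R\delta,\qquad 0\leq c_1(A'\cup B)-c_1(A\cup B)\leq\delta.$$
\end{Lem}
\begin{proof}
The function $g_A\circ g_{A'}^{-1}$ maps $\H$ into $\H$ and is real on $\R\setminus[-2R,2R]$. Its Nevanlinna representation is thus $w-\int\mu(dx)/(w-x)$, for a positive measure $\mu$ on $[-2R,2R]$. Expanding at infinity gives $\mu(\R)=2\delta$ and $\int x\,\mu(dx)=2(c_2(A')-c_2(A))$, whence the first bound. Half-plane capacity is additive under composition of the maps $g$. After applying $g_A$, the second bound therefore reduces to the monotonicity and subadditivity of the capacity (\cite{Law}, Section 3.4).
\end{proof}

Given a continuous real function $W$ with $W_0=0$, let $g_t(z)$ solve
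$$\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,$$
up to the time $T_z$ when $g_t(z)-W_t$ reaches $0$. The hulls $K_t=\{z\in\overline\H:T_z\leq t\}$ form the {\em Loewner chain} driven by $W$ (\cite{Law}, Section 4.1). We write $D_t=\H\setminus K_t$ and $G_t=G_{K_t}$. One has $g_{K_t}=g_t$, $K_t=\bigcap_{s>t}K_s$, and
\begin{equation}\label{coeff}
c_1(K_t)=t,\qquad c_2(K_t)=\int_0^tW_s\,ds.
\end{equation}
The radius of $K_t$ is bounded in terms of $t$ and $\sup_{[0,t]}|W|$. The chain is an $\SLE_\kappa$ when $W/\sqrt\kappa$ is a standard Brownian motion.

\subsection{Conformal radius and winding}

Let $Z$ be a planar Brownian motion, started from $z$ under ${\bf P}_z$, and let $\tau_A$ be its exit time from $D_A$. Enlarging a hull by a set of small harmonic measure has little effect on $\log r_A$ and on $\arg g_A'$:

\begin{Lem}\label{wind}
There is a universal constant $c_0$ with the following property. If $A\subset C$ are hulls, $z\in D_C$ and $p={\bf P}_z(\tau_C<\tau_A)\leq\frac12$, then
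$$\log\frac{r_A(z)}{r_C(z)}+|\arg g_A'(z)-\arg g_C'(z)|\leq c_0\sqrt p.$$
\end{Lem}
\begin{proof}
For $\zeta\notin D_A$, let $\log(\cdot-\zeta)$ be the branch on $D_A$ such that $\log(z-\zeta)-\log z\to0$ at infinity. Set $X_A=\log(z-Z_{\tau_A})$. We claim that, for a universal constant $V$,
\begin{equation}\label{meanvar}
{\bf E}_zX_A=\log r_A(z)+i\left(\frac\pi2-\arg g_A'(z)\right),\qquad{\bf E}_z|X_A-{\bf E}_zX_A|^2\leq V.
\end{equation}
This implies the lemma. Indeed, $X=X_A-X_C$ vanishes when $\tau_C=\tau_A$ and has variance at most $4V$. By Cauchy-Schwarz, $|{\bf E}_zX|^2\leq p\,(4V+|{\bf E}_zX|^2)$, so that $|{\bf E}_zX|^2\leq 8Vp$.

To prove \eqref{meanvar}, recall two estimates for a univalent function $F$ on $\D$ with $F(0)=0$, $F'(0)=1$ (\cite{Dur}, Chapter 2). First, $|F(\xi)|\geq|\xi|/4$ (Koebe). Second, the means of $|F|^{1/4}$ on the circles $\{|\xi|=\rho\}$ are bounded by a universal constant (Prawitz). Hence $\log|F(\xi)/\xi|$ is uniformly bounded in $L^2$ on these circles. Since $\log(F(\xi)/\xi)$ vanishes at $0$, its imaginary part has the same $L^2$ norm as its real part. So its norm in the Hardy space $H^2$ is bounded by a universal constant.

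Write $g=g_A$ and $w=g(z)$. Use the coordinate $\xi=(g(\zeta)-w)/(g(\zeta)-\overline w)\in\D$ for $\zeta\in D_A$, and take $F(\xi)=(\zeta-z)g'(z)/(w-\overline w)$. Then $\log(F(\xi)/\xi)$ equals
$$L(\zeta)=\log g'(z)-\log\frac{g(z)-g(\zeta)}{z-\zeta}+\log(g(\zeta)-\overline w)-\log(w-\overline w).$$
Here the second logarithm is the branch which, as a function of $z$, vanishes at infinity, and the last two are principal. By conformal invariance of Brownian motion and the $H^2$ bound, $L(Z_t)$ converges as $t\uparrow\tau_A$ to a centered variable $L^*$ with universally bounded variance. Also, $g(Z_t)$ converges to a real point $x$, and $\arg(w-x)$ is uniform on $(0,\pi)$. The quotient in the second logarithm converges locally uniformly as a function of $z\in D_A$, and uniformly near infinity. So this logarithm tends to $\log(w-x)-X_A$. Rearranging,
$$X_A=\log(w-\overline w)-\log g'(z)+L^*+i\,(2\arg(w-x)-\pi),$$
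which gives \eqref{meanvar}.
\end{proof}

\section{The free field outside a stopping hull}

Fix $\kappa>0$ and set $\beta=1-\frac\kappa4$. From now on, the {\em free field} is the Gaussian random distribution $\phi$ on $\H$ with mean $\arg z$ and covariance $\frac\kappa4G$. We write $\lesssim$ for an inequality up to a constant depending only on $\kappa$. All $\sigma$-algebras are completed.

\subsection{Markov property}

The letters $U,U'$ denote relatively open subsets of $\overline\H$ containing $0$. Let ${\mc F}^{\FF}_U$ be generated by the restriction of $\phi$ to $U\cap\H$. We recall the Markov decomposition
$$\phi=\phi_U+\phi^U$$
(see \cite{SS}, Section 2.1, or \cite{WP}). The two terms are independent. The term $\phi^U$ is the projection of $\phi-\arg$ on the Sobolev space $H^1_0(\H\setminus\overline U)$. Its covariance is $\frac\kappa4$ times the Green function of $\H\setminus\overline U$, and its Gaussian space is spanned by the variables $\langle\phi,\Delta F\rangle$, $F\in C^\infty_0(\H\setminus\overline U)$. The term $\phi_U$ is harmonic in $\H\setminus\overline U$. The $\sigma$-algebra it generates increases with $U$, and is contained in ${\mc F}^{\FF}_{U'}$ if $\overline U\subset U'$.

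Let $({\mc F}_U)$ be a filtration, that is, a family of $\sigma$-algebras increasing with $U$. We call $\phi$ an {\em ${\mc F}$-free field} if, for every $U$, $\phi_U$ is ${\mc F}_U$-measurable and $\phi^U$ is independent of ${\mc F}_U$. We assume this for the rest of the section.

A random hull $A$ is a {\em stopping hull} if $\{A\subset U\}\in{\mc F}_U$ for all $U$. In that case we set
$${\mc F}_A=\{\Gamma:\ \Gamma\cap\{A\subset U\}\in{\mc F}_U\text{ for all }U\}.$$
As for stopping times, $A$ is ${\mc F}_A$-measurable, ${\mc F}_A$ increases with $A$, and the union of two stopping hulls is a stopping hull. Let $h_A$ be the restriction to $D_A$ of the random distribution $\E(\phi|{\mc F}_A)$.

\begin{Lem}\label{Markov}
Let $A$ be a stopping hull. Then $h_A$ is a harmonic function, given by a measurable function of $(\phi,A)$ which does not depend on the filtration. For $f\in C_0^\infty(\H)$, on the event $\{\supp f\subset D_A\}$, the law of $\langle\phi,f\rangle$ given ${\mc F}_A$ is Gaussian with mean $\langle h_A,f\rangle$ and variance $\frac\kappa4G_A(f,f)$.
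\end{Lem}
\begin{proof}
Say that $U$ is $n$-dyadic if it is the relative interior of a finite union of closed dyadic squares of side $2^{-n}$. Let $U_n$ be the smallest $n$-dyadic set containing $A$. Define ${\mc G}_n$ in the same way as ${\mc F}_A$, using only $n$-dyadic sets $U$. As $A$ is compact, ${\mc G}_n$ decreases to ${\mc F}_A$.

The event $\{U_n=U\}$ belongs to both ${\mc G}_n$ and ${\mc F}_U$, and the two $\sigma$-algebras agree on it. Hence, given ${\mc G}_n$, the variable $\langle\phi,f\rangle$ is Gaussian, with mean $\langle\phi_{U_n},f\rangle$ and variance given by the Green function of $\H\setminus\overline{U_n}$. These Green functions increase to that of $\H\setminus A$. By backward martingale convergence,
\begin{equation}\label{limit}
\E(\langle\phi,f\rangle|{\mc F}_A)=\lim_n\,\langle\phi_{U_n},f\rangle\quad\text{a.s.},
\end{equation}
and the conditional characteristic functions converge as well. This identifies the conditional law. The right-hand side of \eqref{limit} involves only $(\phi,A)$. It vanishes if $f=\Delta F$ with $\supp F\subset D_A$, so $h_A$ is harmonic by Weyl's lemma.
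\end{proof}

\subsection{Boundary values on a union}

For a stopping hull $A$, we remove the winding term from the conditional mean by setting
$$u_A=h_A-\beta\arg g_A'.$$
Fix a deterministic radius $R$.

\begin{Def}
A stopping hull $A\subset R\overline\D$ is {\em admissible} if, almost surely, $0\leq u_A\leq\pi$ in $D_A$, and $u_A(z)-\arg z\to0$ as $z$ tends to any real point $x$ with $|x|>R$.
\end{Def}

\begin{Prop}\label{union}
If $A$ and $B$ are admissible, so is $C=A\cup B$.
\end{Prop}
\begin{proof}
The Brownian motion $Z$ is taken independent of everything else, and ${\bf E}_z$ averages over $Z$ only. For $z\in D_C$ we have $\tau_C=\tau_A\wedge\tau_B$. Set
$$p_A(z)={\bf P}_z(\tau_B<\tau_A),\qquad p_B(z)=1-p_A(z).$$
Let $u_A^*$ be the limit of the bounded martingale $u_A(Z_t)$ as $t\uparrow\tau_A$, and define $u_B^*$ likewise. The natural candidate for $u_C$ is
$$\bar u(z)={\bf E}_z\left(u_A^*\ind_{\tau_A\leq\tau_B}+u_B^*\ind_{\tau_B<\tau_A}\right).$$
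This function is harmonic in $D_C$, takes values in $[0,\pi]$, and satisfies
\begin{equation}\label{ubar}
|\bar u-u_A|\leq\pi p_A,\qquad|\bar u-u_B|\leq\pi p_B.
\end{equation}
Since $p_A$ tends to $0$ at real points outside $[-R,R]$, it is enough to show that the harmonic function $v=u_C-\bar u$ vanishes. We first bound $v$ at points where $p_A$ or $p_B$ is small, and then average near the boundary, where most points are of this kind.

\medskip
{\bf Step 1: a fixed point.} We show that for $z\in\H$ and $0<\delta\leq\frac12$,
\begin{equation}\label{point}
\E\left(v(z)^2\,\ind_{z\in D_C,\ p_A(z)\leq\delta}\,\big|\,{\mc F}_A\right)\lesssim\sqrt\delta.
\end{equation}
Let $f$ be a smooth probability density, radially symmetric about $z$, whose support is a small closed disk. If this disk lies in $D_C$, the mean value property gives $\langle h_A,f\rangle=h_A(z)$, $\langle h_C,f\rangle=h_C(z)$ and $(G_A-G_C)(f,f)=\log(r_A(z)/r_C(z))$. For $\theta\in\R$, Lemma \ref{Markov} shows that
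$$\ind_{\supp f\subset D_A}\exp\left(\theta\langle\phi,f\rangle-\theta h_A(z)-\frac{\kappa\theta^2}8G_A(f,f)\right)$$
has conditional mean at most $1$ given ${\mc F}_A$. Restrict this variable to the event $\{\supp f\subset D_C\}$, condition on ${\mc F}_C$ first, and let the disk shrink to $z$. This yields
$$\E\left(\ind_{z\in D_C}\exp\left(\theta(h_C-h_A)(z)-\frac{\kappa\theta^2}8\log\frac{r_A(z)}{r_C(z)}\right)\Big|\,{\mc F}_A\right)\leq1.$$
When $p_A(z)\leq\delta$, the logarithm is at most $c_0\sqrt\delta$ by Lemma \ref{wind}. Taking $\theta=\pm\delta^{-1/4}$ and using $x^2\leq e^x+e^{-x}$, we obtain \eqref{point} with $h_C-h_A$ in place of $v$. Now
$$v=(h_C-h_A)+\beta(\arg g_A'-\arg g_C')+(u_A-\bar u),$$
and the last two terms are $O(\sqrt\delta)$ where $p_A\leq\delta$, by Lemma \ref{wind} and \eqref{ubar}. This proves \eqref{point}. The same bound holds with $B$ in place of $A$, since ${\bf P}_z(\tau_C<\tau_B)\leq p_B(z)$.

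\medskip
{\bf Step 2: averaging.} Fix $z_0\in\H$ and $\eps>0$. For a hull $J$ with $z_0\in D_J$, let $\nu_J^\eps$ be the probability measure on $D_J$ with density
$$\frac1{N_\eps}\cdot\frac{G_J(z_0,z)\,\ind_{G_J(z_0,z)>\eps}}{r_J(z)^2}$$
with respect to area. Set $\nu_J^\eps=0$ if $z_0\notin D_J$. A conformal map $(D_J,z_0)\to(\D,0)$ sends $\nu_J^\eps$ to the rotation invariant measure with density
$$\frac1{N_\eps}\cdot\frac{\log(1/|\xi|)\,\ind_{|\xi|<e^{-\eps}}}{(1-|\xi|^2)^2}.$$
Thus the normalizing constant $N_\eps$ does not depend on $J$. As $\eps\to0$ it tends to infinity, so the mass moves to the unit circle.

On $\{z\in D_C:p_A(z)\leq\frac12\}$ we have $\nu_C^\eps\lesssim\nu_A^\eps$, because $G_C\leq G_A$ and, by Lemma \ref{wind}, $r_A\lesssim r_C$. The measure $\nu_A^\eps$ is ${\mc F}_A$-measurable, so \eqref{point} can be integrated against it. Doing the same for $B$ and writing $p=p_A\wedge p_B$, we get
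$$\E\int v^2\,\ind_{p\leq\delta}\,d\nu_C^\eps\lesssim\sqrt\delta.$$
Since $p\leq\frac12$ everywhere, the case $\delta=\frac12$ reads $\E\int v^2d\nu_C^\eps\lesssim1$. We now use the mean value property, and apply Cauchy-Schwarz separately on $\{p\leq\delta\}$ and on $\{p>\delta\}$:
\begin{equation}\label{aver}
\E\left(|v(z_0)|\,\ind_{z_0\in D_C}\right)\leq\E\int|v|\,d\nu_C^\eps\lesssim\delta^{1/4}+\big(\E\,\nu_C^\eps\{p>\delta\}\big)^{1/2}.
\end{equation}
The event $\{\tau_B<\tau_A\}=\{Z_{\tau_C}\in D_A\}$ is determined by the path of $Z$ before $\tau_C$. So the martingale $p_A(Z_t)$ converges to its indicator as $t\uparrow\tau_C$, and $p(Z_t)\to0$. Stop $Z$, started from $z_0$, on the circle $\{|\xi|=\rho\}$ in the disk coordinate of $D_C$. We see that the proportion of this circle on which $p>\delta$ tends to $0$ as $\rho\to1$. Hence $\nu_C^\eps\{p>\delta\}\to0$ a.s. as $\eps\to0$.

Letting $\eps\to0$ and then $\delta\to0$ in \eqref{aver}, we find that $v(z_0)=0$ a.s. on $\{z_0\in D_C\}$. Taking $z_0$ in a countable dense set gives $v=0$.
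\end{proof}

\subsection{The moment argument}

\begin{Prop}\label{rigid}
Let $A$ be admissible.
\begin{enumerate}
\item There is an ${\mc F}_A$-measurable variable $m=m(A)\in[-2R,2R]$ such that $u_A=\arg(g_A-m)$ a.s.
\item With $c_j=c_j(A)$ and $\theta\in\R$, each of the variables
\begin{equation}\label{marts}
m,\qquad m^2-\kappa c_1,\qquad m^3-\kappa mc_1-2\kappa c_2,\qquad\exp\left(\theta m-\tfrac12\kappa\theta^2c_1\right)
\end{equation}
is the conditional expectation given ${\mc F}_A$ of an integrable variable which does not depend on $A$. In particular, they are martingales along any increasing family of admissible hulls.
\end{enumerate}
\end{Prop}
\begin{proof}
The bounded harmonic function $u_A\circ g_A^{-1}$ is the Poisson integral of a function $\pi q$, where $0\leq q\leq1$ and $\eta(x)=q(x)-\ind_{x<0}$ vanishes outside $[-2R,2R]$. Let $m_1=\int\eta(x)\,dx$ and $m_2=\int2x\,\eta(x)\,dx$. Then
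$$u_A\circ g_A^{-1}(w)=\Im\left(\log w-\int\frac{\eta(x)\,dx}{w-x}\right)=\Im\left(\log w-\frac{m_1}w-\frac{m_2}{2w^2}-\cdots\right).$$
We have $\log g_A(z)=\log z+2c_1z^{-2}+O(z^{-3})$ and $\log g_A'(z)=-2c_1z^{-2}+O(z^{-3})$. Since $4(1-\beta)=\kappa$, it follows that
\begin{equation}\label{hexp}
h_A-\arg=m_1e_1+(m_2-\kappa c_1)\,e_2+\cdots
\end{equation}
By reflection, this series in the functions $e_k$ converges for $|z|>R$.

For $j=1,2$, take $f_j(\rho e^{i\vartheta})=\chi_j(\rho)\sin(j\vartheta)$, with $\chi_j\in C_0^\infty(2R,3R)$ normalized so that $\langle e_k,f_j\rangle=\delta_{jk}$. Define the centered Gaussian variables
$$Y_j=\langle\phi-\arg,f_j\rangle.$$
Lemma \ref{Markov} extends to linear combinations of $f_1,f_2$: cut them off near $\R$ and pass to the limit in $L^2$, using that $h_A$ is bounded on their support. By \eqref{hexp} and \eqref{Gexp}, the pair $(Y_1,Y_2)$ is Gaussian given ${\mc F}_A$, with
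\begin{equation}\label{cond}
\begin{aligned}
\E(Y_1|{\mc F}_A)&=m_1,&\qquad{\rm Var}(Y_1|{\mc F}_A)&=\E(Y_1^2)-\kappa c_1,\\
\E(Y_2|{\mc F}_A)&=m_2-\kappa c_1,&\qquad{\rm Cov}(Y_1,Y_2|{\mc F}_A)&=\E(Y_1Y_2)-2\kappa c_2.
\end{aligned}
\end{equation}
The variables $m_1,m_2,c_1,c_2$ are bounded. The first line gives $\E(m_1^2)=\kappa\E(c_1)$, and the second gives $\E(m_2)=\kappa\E(c_1)$. Hence $m_2-m_1^2$ has mean zero. But
$$m_2-m_1^2=\int_\R2(x-m_1)\,(q(x)-\ind_{x<m_1})\,dx,$$
and the integrand is nonnegative because $0\leq q\leq1$. So a.s. $q=\ind_{x<m_1}$ almost everywhere. This is the first statement, with $m=m_1$.

Substituting $m_2=m^2$ in \eqref{cond}, we see that the variables \eqref{marts} are the conditional expectations of $Y_1$, $Y_1^2-\E(Y_1^2)$, $Y_1Y_2-\E(Y_1Y_2)$ and $e^{\theta Y_1}/\E(e^{\theta Y_1})$ respectively.
\end{proof}

\section{The stochastic equation}

\subsection{Definitions}

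The equation of \cite{Dub} is posed in a simply connected domain $(D,x,y)$ with two marked boundary points, and has parameters $a=\pm\sqrt{2/(\pi\kappa)}$ and $b=a(1-\frac\kappa4)$. Under a conformal map $\varphi:(D,x,y)\to(\H,0,\infty)$, the field and the prescribed harmonic functions both transform by the rule $h\mapsto h\circ\varphi-b\arg\varphi'$, up to the same additive constant. It is therefore enough to work in $(\H,0,\infty)$. There the field has covariance $G/2\pi$, and the prescribed function is $-a\arg(g_t-W_t)-b\arg g_t'$ plus a constant. Subtracting the constant and dividing by $-a$, we obtain, for either sign of $a$, the field of Section 2 and the function
$$h_t=\arg(g_t-W_t)+\beta\arg g_t'.$$

Let $K$ be a random Loewner chain, ${\mc W}_t=\sigma(W_s,s\leq t)$, and $T_U=\inf\{t:K_t\not\subset U\}$. Let ${\mc K}_U$ be the $\sigma$-algebra of the chain stopped at $T_U$. It is generated by the $\pi$-system of events
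\begin{equation}\label{gen}
\Gamma\cap\{t<T_U\}=\Gamma\cap\{K_t\subset U\},\qquad t\geq0,\quad\Gamma\in{\mc W}_t.
\end{equation}
The chain is {\em ${\mc F}$-adapted} if ${\mc K}_U\subset{\mc F}_U$ for all $U$. Then each $K_t$ is a stopping hull, and ${\mc W}_t\subset{\mc F}_{K_t}$.

\begin{Def}
A {\em solution} consists of a filtration ${\mc F}$, an ${\mc F}$-free field $\phi$ and an ${\mc F}$-adapted Loewner chain $K$ such that
\begin{equation}\label{SE}
h_{K_t}=h_t\quad\text{a.s., for every }t\geq0.
\end{equation}
It is {\em strong} if $K$ is ${\mc F}^{\FF}$-adapted. {\em Pathwise uniqueness} means that two solutions with the same filtration and the same field have a.s. the same chain.
\end{Def}

This is the problem of \cite{Dub}, Section 7.1, with two differences of presentation. There, $h_{K_t}$ is denoted by $\E(\phi_{|D_t}|{\mc F}^{\FF}_{\partial D_t})$. It is the harmonic extension of the field from $\partial D_t$, that is, the limit of the harmonic extensions from approximating contours, as in \eqref{limit}. Also, an ${\mc F}$-free field is defined there by asking that ${\mc F}^{\FF}_U\subset{\mc F}_U$, and that the field outside $\overline U$ be independent of ${\mc F}_U$ given the germ of the field on $\partial U$. Our condition implies this one. Conversely, adjoining this germ to ${\mc F}_U$ gives our condition and preserves adaptedness.

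We shall need to localize a solution. For an integer $N\geq1$, let
$$\sigma=N\wedge\inf\{t:|W_t|=N\},$$
so that $K_\sigma\subset R\overline\D$ for some $R=R(N)$. Fix $t$ and put $S=t\wedge\sigma$. Writing $\{K_S\subset U\}$ as the union of the events $\{S\leq s<T_U\}$ over rational $s$, we see that $K_S$ is a stopping hull and that $h_S$ is ${\mc F}_{K_S}$-measurable. Moreover, $\Gamma\cap\{S\leq s\}\in{\mc F}_{K_s}$ for $\Gamma\in{\mc F}_{K_S}$. By \eqref{SE}, the uniformly integrable martingale $\E(\langle\phi,f\rangle|{\mc F}_{K_s})$ agrees with the continuous process $\langle h_s,f\rangle$ as long as $\supp f\subset D_s$. Optional stopping at dyadic times decreasing to $S$ then gives $h_{K_S}=h_S$. Consequently,
\begin{equation}\label{loc}
K_{t\wedge\sigma}\text{ is admissible, and }m(K_{t\wedge\sigma})=W_{t\wedge\sigma}.
\end{equation}

\subsection{Existence and uniqueness in law}

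\begin{Thm}\label{weak}
For every $\kappa>0$, equation \eqref{SE} has a solution. In any solution, $K$ is a chordal $\SLE_\kappa$.
\end{Thm}
\begin{proof}
{\em Uniqueness in law.} By \eqref{loc} and Proposition \ref{rigid}, $W_t$ and $W_t^2-\kappa t$ are continuous local martingales. L\'evy's theorem shows that $W/\sqrt\kappa$ is a Brownian motion.

\medskip
{\em Construction of the field.} Let $K$ be an $\SLE_\kappa$. Set $P_t(z)=-\Im\frac1{g_t(z)-W_t}$ for $z\in D_t$, and $P_t=0$ on $K_t$. It\^o's formula and the Loewner equation give, for $z,w\in D_t$,
$$dh_t(z)=P_t(z)\,dW_t,\qquad dG_t(z,w)=-4P_t(z)P_t(w)\,dt.$$
For $f\in C_0^\infty(\H)$ and $t\leq\infty$, define
$$M_t(f)=\langle\arg,f\rangle+\int_0^t\langle P_s,f\rangle\,dW_s,\qquad Q_t(z,w)=G(z,w)-4\int_0^tP_s(z)P_s(w)\,ds.$$
We have $Q_\infty(z,w)=\lim_{s\uparrow T_z\wedge T_w}G_s(z,w)$, so $0\leq Q_t\leq G$ pointwise. Hence the bracket $\frac\kappa4(G-Q_t)(f,f)$ of $M(f)$ is bounded. If $\supp f\subset D_t$, then $M_t(f)=\langle h_t,f\rangle$ and $Q_t(f,f)=G_t(f,f)$.

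The kernel $Q_\infty$ is positive semidefinite. Indeed, if $T_z<T_w$, then $\Im g_s(z)\to0$ as $s\uparrow T_z$ while $g_s(w)$ converges in $\H$, so $Q_\infty(z,w)=0$. Up to a null set of pairs, $Q_\infty$ is therefore carried by the sets $\Lambda\times\Lambda$, where $\Lambda=\{z:T_z=t\}$, $t\leq\infty$, runs over the countably many level sets of positive area. On each $\Lambda\times\Lambda$, it is the decreasing limit of the positive semidefinite kernels $G_s$, $s\uparrow t$.

Given $W$, let $(\langle\phi,f\rangle)_f$ be Gaussian with mean $M_\infty$ and covariance $\frac\kappa4Q_\infty$. The process $\exp(iM_t(f)-\frac\kappa8Q_t(f,f))$ is a bounded martingale, so
$$\E\left(e^{i\langle\phi,f\rangle}\big|{\mc W}_t\right)=\exp\left(iM_t(f)-\frac\kappa8Q_t(f,f)\right).$$
Thus, given ${\mc W}_t$, $\phi$ is Gaussian with mean $M_t$ and covariance $\frac\kappa4Q_t$. Taking $t=0$ shows that $\phi$ is (a version of) the free field.

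\medskip
{\em The filtration.} Let ${\mc F}_U=\sigma(\phi_U)\vee{\mc K}_U$. On the event $\{K_t\subset U\}$, the functions $P_s$, $s\leq t$, are harmonic in $\H\setminus\overline U$. For $F\in C_0^\infty(\H\setminus\overline U)$ we then have $M_t(\Delta F)=0$ and $Q_t(\Delta F,\cdot)=G(\Delta F,\cdot)$. So, on this event, conditioning on ${\mc W}_t$ changes neither the means of the variables $\langle\phi,\Delta F\rangle$ nor their covariances with $\phi$. Under the conditional Gaussian law, $\phi^U$ therefore keeps its distribution and remains independent of $\phi_U$. As the events \eqref{gen} form a $\pi$-system generating ${\mc K}_U$, it follows that $\phi^U$ is independent of ${\mc F}_U$. Hence $\phi$ is an ${\mc F}$-free field, and $K$ is adapted by construction.

\medskip
{\em The equation.} On $\{\supp f\subset D_t\}$, the conditional variance of $\langle\phi,f\rangle$ given ${\mc W}_t$ is $\frac\kappa4G_t(f,f)$. By Lemma \ref{Markov}, it is the same given the larger $\sigma$-algebra ${\mc F}_{K_t}$. The two conditional means must then agree, which is \eqref{SE}.
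\end{proof}

\subsection{Pathwise uniqueness}

\begin{Thm}\label{strong}
For every $\kappa>0$, pathwise uniqueness holds for equation \eqref{SE}, and every solution is strong. Thus the equation has a unique solution, which is a function of the field and is distributed as chordal $\SLE_\kappa$.
\end{Thm}
\begin{proof}
{\em Pathwise uniqueness.} Let $K,\tilde K$ be two solutions with the same field and filtration. Denote by $W,\tilde W$ their driving processes, and by $\sigma,\tilde\sigma$ their localizing times for the same $N$. By \eqref{loc} and Proposition \ref{union}, the hulls
$$C(s,t)=K_{s\wedge\sigma}\cup\tilde K_{t\wedge\tilde\sigma},\qquad s,t\geq0,$$
are admissible. We regard $m,c_1,c_2$, evaluated at $C(s,t)$, as functions of $(s,t)$.

By Lemma \ref{Lip}, $c_1$ is nondecreasing and $1$-Lipschitz in each variable, and $c_2$ is Lipschitz. The last martingale in \eqref{marts} then gives
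$$\E\exp\big(\theta\,(m(s',t)-m(s,t))\big)\leq\exp\big(\tfrac12\kappa\theta^2|s'-s|\big),\qquad\theta\in\R,$$
and similarly in the second variable. By Kolmogorov's criterion, we may take $m$ jointly continuous.

Fix $t$. The first two martingales in \eqref{marts} show that $s\mapsto m(s,t)$ is a continuous martingale with $d\langle m\rangle=\kappa\,dc_1$. By It\^o's formula, the finite variation part of the third one is $2\kappa(m\,dc_1-dc_2)$, and this must vanish. The same argument applies with $s$ fixed. By Fubini's theorem, almost surely,
\begin{equation}\label{grad}
\nabla c_2=m\,\nabla c_1\qquad\text{for almost every }(s,t).
\end{equation}

Fix a realization for which \eqref{grad} holds, and let $T\leq\sigma\wedge\tilde\sigma$. On the square $\Sigma=[0,T]^2$, consider the Lipschitz function $\psi=(T-c_1)_+$. By \eqref{grad}, the gradients of $\psi$ and $c_2$ are collinear almost everywhere. Green's formula, which extends to Lipschitz functions by mollification, gives
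$$\oint_{\partial\Sigma}\psi\,dc_2=\iint_\Sigma(\partial_s\psi\,\partial_tc_2-\partial_t\psi\,\partial_sc_2)\,ds\,dt=0.$$
On the top and right sides of $\Sigma$ we have $c_1\geq T$, so $\psi=0$. On the two other sides, $c_1$ and $c_2$ are given by \eqref{coeff}. The identity thus reads
$$\int_0^T(T-s)\,W_s\,ds=\int_0^T(T-t)\,\tilde W_t\,dt.$$
Differentiating twice in $T$, we get $W=\tilde W$ on $[0,\sigma\wedge\tilde\sigma]$. Letting $N\to\infty$ gives $K=\tilde K$.

\medskip
{\em Solutions are strong.} Let $(\phi,K)$ be a solution, and let $\tilde K$ be a conditionally independent copy of $K$ given $\phi$. Since $\phi^U$ is independent of $\sigma(\phi_U)\vee{\mc K}_U$, the conditional law given $\phi$ of the chain stopped at $T_U$ depends only on $\phi_U$. The same is then true of the pair of stopped chains. Hence $\phi$ is a free field for the filtration $\sigma(\phi_U)\vee{\mc K}_U\vee\tilde{\mc K}_U$. Both chains are solutions in this filtration, because $h_{K_t}$ does not depend on the filtration (Lemma \ref{Markov}). So $K=\tilde K$ a.s., and the conditional law of $K$ given $\phi$ is a Dirac mass.

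It follows that ${\mc K}_U\subset\sigma(\phi_U)$ for all $U$. Finally, $\{K_t\subset U\}$ is a countable union of events $\{K_t\subset U'\}$ with $\overline{U'}\subset U$, and $\sigma(\phi_{U'})\subset{\mc F}^{\FF}_U$ for such $U'$. By \eqref{gen}, ${\mc K}_U\subset{\mc F}^{\FF}_U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDP}
N.~Arcozzi, E.~Casadio Tarabusi, F.~Di Biase, and M.~Picardello.
\newblock Twist points of planar domains.
\newblock {\em Trans. Amer. Math. Soc.}, 358, 2006.

\bibitem{ASW}
J.~Aru, A.~Sep\'ulveda, and W.~Werner.
\newblock On bounded-type thin local sets of the two-dimensional Gaussian free field.
\newblock {\em J. Inst. Math. Jussieu}, 18, 2019. arXiv:1603.03362.

\bibitem{BB}
M.~Bauer and D.~Bernard.
\newblock SLE martingales and the Virasoro algebra.
\newblock {\em Phys. Lett. B}, 557, 2003.

\bibitem{Dub}
J.~Dub\'edat.
\newblock SLE and the free field: partition functions and couplings.
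\newblock {\em J. Amer. Math. Soc.}, 22(4):995--1054, 2009. arXiv:0712.3018.

\bibitem{Dur}
P.~L. Duren.
\newblock {\em Univalent functions}.
\newblock Springer, New York, 1983.

\bibitem{IK}
K.~Izyurov and K.~Kyt\"ol\"a.
\newblock Hadamard's formula and couplings of SLEs with free field.
\newblock {\em Probab. Theory Related Fields}, 155, 2013. arXiv:1006.1853.

\bibitem{KN}
M.~G. Krein and A.~A. Nudelman.
\newblock {\em The Markov moment problem and extremal problems}.
\newblock American Mathematical Society, Providence, RI, 1977.

\bibitem{Law}
G.~F. Lawler.
\newblock {\em Conformally invariant processes in the plane}.
\newblock American Mathematical Society, Providence, RI, 2005.

\bibitem{LSW}
G.~F. Lawler, O.~Schramm, and W.~Werner.
\newblock Conformal invariance of planar loop-erased random walks and uniform spanning trees.
\newblock {\em Ann. Probab.}, 32(1B):939--995, 2004.

\bibitem{MS}
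J.~Miller and S.~Sheffield.
\newblock Imaginary geometry I: interacting SLEs.
\newblock {\em Probab. Theory Related Fields}, 164, 2016. arXiv:1201.1496.

\bibitem{ON}
M.~D. O'Neill.
\newblock A geometric and stochastic proof of the twist point theorem.
\newblock {\em Publ. Mat.}, 56(1):41--63, 2012.

\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock {\em Continuous martingales and Brownian motion}.
\newblock Springer, Berlin, third edition, 1999.

\bibitem{RS}
S.~Rohde and O.~Schramm.
\newblock Basic properties of SLE.
\newblock {\em Ann. of Math. (2)}, 161(2):883--924, 2005.

\bibitem{Roz}
Yu.~A. Rozanov.
\newblock {\em Markov random fields}.
\newblock Springer, New York, 1982.

\bibitem{Sch}
O.~Schramm.
\newblock Scaling limits of loop-erased random walks and uniform spanning trees.
\newblock {\em Israel J. Math.}, 118:221--288, 2000.

\bibitem{SS}
O.~Schramm and S.~Sheffield.
\newblock A contour line of the continuum Gaussian free field.
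\newblock {\em Probab. Theory Related Fields}, 157, 2013. arXiv:1008.2447.

\bibitem{She}
S.~Sheffield.
\newblock Conformal weldings of random surfaces: SLE and the quantum gravity zipper.
\newblock {\em Ann. Probab.}, 44, 2016.

\bibitem{WP}
W.~Werner and E.~Powell.
\newblock {\em Lecture notes on the Gaussian free field}.
\newblock arXiv:2004.04720.

\end{thebibliography}

\end{document}
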